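\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The magnetic double integral and the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broadhurst and Zudilin showed that a double integral from Ausserlechner's theory of
Hall plates satisfies an inhomogeneous differential equation of order three.
We derive this equation from the product rule and two integrals of exact derivatives.
By a separate short argument we expand the integral in squares of Legendre polynomials,
which makes its invariance under $f\mapsto(1-f)/(1+f)$ visible term by term.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The complete elliptic integral
$$
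K(f)=\int_0^{\pi/2}\frac{\d\alpha}{\sqrt{1-f^2\sin^2\alpha}},
$$
which Gauss evaluated through the arithmetic-geometric mean, satisfies a linear
differential equation of order two. Its square therefore satisfies one of order three.
One can write $K(f)^2$ as a double integral over a square. If only half of the square
is kept, the new edge may contribute an inhomogeneous term to the equation.

An integral of this kind governs the response of a Hall plate to a weak magnetic field.
U.~Ausserlechner \cite{Au16} introduced
\begin{equation}
I_2(f)=(1+f)\iint_{0<\beta<\alpha<\pi/2}\frac{\d\alpha\,\d\beta}
{\sqrt{((1+f)^2-4f\cos^2\alpha)((1+f)^2-4f\sin^2\beta)}}
\label{dint}
\end{equation}
and observed numerically that
\begin{equation}
I_2(f)=I_2\biggl(\frac{1-f}{1+f}\biggr)
\qquad\text{for}\quad 0\le f\le1.
\label{inv}
\end{equation}
The symmetry was proved by L.~Glasser and Y.~Zhou \cite{GZ18}, and also by
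D.~Broadhurst and W.~Zudilin \cite{BZ19}, who deduced it from a differential equation
for $I_2(f)$ that they had discovered. In this note we give a short proof of their
equation (Theorem~\ref{th1}) and an independent one of the symmetry (Theorem~\ref{th2}).

The only earlier proof of Theorem~\ref{th1} known to us is the one in \cite{BZ19}.
It expands \eqref{dint} into a triple hypergeometric sum, applies a transformation of
Thomae and derives a chain of recurrences by creative telescoping. This gives the
equation for the right-hand side of \eqref{inv}, and a uniqueness argument transfers it
to $I_2(f)$. The proof below needs no series, and it does not involve \eqref{inv}.

The work closest to ours in method is that of Ausserlechner, Glasser and Zhou
\cite[Section~3]{AGZ20}. They give the two factors of the integrand independent moduli
and apply Legendre's second-order operator to one factor, which leaves an elementary
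integral. K.~Sato \cite{Sa22} obtained the same second-order equations in a study of
Kummer surfaces. We borrow the idea of letting such an operator act under the integral
sign, and combine it with the classical rule for the equation satisfied by a product of
two solutions. What keeps the computation short is the normalisation of each factor as
the square root of the Poisson kernel.

\section{Preliminaries}
\label{sec:pre}

Let $\theta=f\,\frac{\d}{\d f}$. The operator of \cite{BZ19} and the inhomogeneous term are
$$
L=\frac1f\,\bigl(\theta^3-2f(\theta^3+\theta)f+f^2\theta^3f^2\bigr)\,\frac1{1+f},
\qquad
R(f)=2\biggl(\frac{2f}{1+f^2}\biggr)^2-1.
$$
Products in an operator are compositions, with functions of $f$ acting by multiplication.

\begin{theorem}[Broadhurst and Zudilin {\cite[Theorem 1]{BZ19}}]
\label{th1}
For $-1<f<1$ we have $LI_2(f)=R(f)$.
\end{theorem}

The proof occupies Section~\ref{sec:DE}. The function $LI_2$ has a removable singularity
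at $f=0$, so we may assume that $0<|f|<1$. Put
$$
c=\frac{1+f^2}{1-f^2},\quad s=\frac{2f}{1-f^2},
\qquad\text{so that}\qquad
c^2-s^2=1,\quad \theta c=s^2,\quad \theta s=cs.
$$
Since $f^2\theta^3+\theta^3f^2=f((\theta-1)^3+(\theta+1)^3)f=2f(\theta^3+3\theta)f$,
the middle factor of $L$ equals $(1-f^2)\theta^3(1-f^2)+4f\theta f$. Hence
\begin{equation}
L=\frac2s\,(\theta^3+s\theta s)\,(1-f).
\label{L}
\end{equation}

Next, introduce the function
$$
p(x)=\frac1{\sqrt{c+s\cos x}}=\sqrt{\frac{1-f^2}{1+2f\cos x+f^2}}
$$
and the symmetric bilinear form
$$
\la u,v\ra=\iint_{x,y>0,\;x+y<\pi}u(x)v(y)\,\d x\,\d y.
$$
The substitution $x=\pi-2\alpha$, $y=2\beta$ in \eqref{dint} gives
\begin{equation}
4(1-f)I_2(f)=\la p,p\ra.
\label{pp}
\end{equation}
As $p$ is smooth in $(f,x)\in(-1,1)\times\mathbb R$, we may differentiate under the
integral sign.

\section{The inhomogeneous differential equation}
\label{sec:DE}

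A dot stands for $\theta$ and a prime for $\partial/\partial x$.
The second formula of the next lemma is the classical fact that the square root of the
Poisson kernel is an eigenfunction of the hyperbolic Laplacian.

\begin{lemma}
\label{lem1}
We have $\dot p=\frac12(p^3-cp)$ and $\ddot p+\frac14s^2p=-p''$.
\end{lemma}

\begin{proof}
From $s\cos x=p^{-2}-c$ we get $\theta(p^{-2})=s^2+cs\cos x=cp^{-2}-1$, which is the first
formula. We also get $s^2\sin^2x=2cp^{-2}-p^{-4}-1$. Now add the identities
\begin{align*}
4\ddot p&=(3p^2-c)(p^3-cp)-2s^2p=3p^5-4cp^3+(1-s^2)p,\\
4p''&=2p^3s\cos x+3p^5s^2\sin^2x=-3p^5+4cp^3-p.
\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem2}
We have $\la p'',p\ra=s/c$ and $\la\dot p'',p\ra-\la p'',\dot p\ra=s$.
\end{lemma}

\begin{proof}
If $u$ is even, as $p$ and $\dot p$ are, then $u'(0)=0$ and one integration gives
$\la u'',v\ra=\int_0^\pi u'(x)v(\pi-x)\,\d x$. Therefore
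$$
\la p'',p\ra=\int_0^\pi\frac{s\sin x\,\d x}{2(c+s\cos x)^{3/2}(c-s\cos x)^{1/2}}
=\frac1{2c}\sqrt{\frac{c-s\cos x}{c+s\cos x}}\;\bigg|_0^\pi=\frac sc.
$$
Replacing $x$ by $\pi-x$ in the integral for $\la p'',\dot p\ra$, we also find
\begin{align*}
\la\dot p'',p\ra-\la p'',\dot p\ra
&=\int_0^\pi\bigl(\dot p'(x)p(\pi-x)-\dot p(x)p'(\pi-x)\bigr)\,\d x\\
&=\dot p(\pi)p(0)-\dot p(0)p(\pi).
\end{align*}
Since $p(0)p(\pi)=1$ and $\dot p/p=\frac12(p^2-c)$, this equals
$\frac12(p(\pi)^2-p(0)^2)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Let $r=\ddot p+\frac14s^2p$. By the product rule and the symmetry of the form,
\begin{align*}
(\theta^3+s\theta s)\la p,p\ra
&=2\la\dddot p,p\ra+6\la\ddot p,\dot p\ra+2s^2\la\dot p,p\ra+s\dot s\la p,p\ra\\
&=2\la\dot r,p\ra+6\la r,\dot p\ra.
\end{align*}
Lemma~\ref{lem1} says that $r=-p''$. So, by Lemma~\ref{lem2}, the last expression is
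$$
2\bigl(\la\dot p'',p\ra-\la p'',\dot p\ra\bigr)-4\,\theta\la p'',p\ra
=2s-4\,\theta\Bigl(\frac sc\Bigr)=2s-\frac{4s}{c^2}.
$$
In view of \eqref{L} and \eqref{pp}, division by $2s$ gives
\[
LI_2(f)=1-\frac2{c^2}=2\Bigl(\frac sc\Bigr)^2-1=R(f).
\qedhere
\]
\end{proof}

\section{A Legendre series for the double integral}
\label{sec:series}

The symmetry \eqref{inv} can be reached without any differential equation.
We use Mehler's formula for the Legendre polynomials \cite[Section 15.231]{WW27},
\begin{equation}
P_n(\cos\vartheta)=\frac{\sqrt2}\pi\int_\vartheta^\pi
\frac{\sin(n+\frac12)t}{\sqrt{\cos\vartheta-\cos t}}\,\d t
\qquad\text{for}\quad 0<\vartheta<\pi.
\label{mehler}
\end{equation}

\begin{theorem}
\label{th2}
For $0\le f\le1$ we have
\begin{equation}
I_2(f)=\pi\,\frac{1+f}{1+f^2}\sum_{n=0}^\infty\frac{P_n(R(f))^2}{(4n+1)(4n+3)}.
\label{series}
\end{equation}
\end{theorem}

The map $f\mapsto(1-f)/(1+f)$ fixes $(1+f)/(1+f^2)$ and changes the sign of $R(f)$.
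As $P_n^2$ is even, every term of \eqref{series} is invariant, and \eqref{inv} follows.

\begin{proof}
Let $0<f<1$ and write $2f/(1+f^2)=\cos\gamma$ with $0<\gamma<\pi/2$, so that
$R(f)=\cos2\gamma$. The substitution $\cos x=\cos\gamma\cos2\alpha$,
$\cos y=\cos\gamma\cos2\beta$ turns \eqref{dint} into
\begin{equation}
\frac{1+f^2}{1+f}\,I_2(f)=\iint_{\gamma<y<x<\pi-\gamma}
\frac{\cos\frac x2\,\sin\frac y2\;\d x\,\d y}
{\sqrt{(\cos2\gamma-\cos2x)(\cos2\gamma-\cos2y)}}.
\label{xy}
\end{equation}
The numerator has the uniformly convergent expansion
\begin{equation}
\cos\frac x2\,\sin\frac y2=\frac4\pi\sum_{m=1}^\infty\frac{\sin mx\,\sin my}{4m^2-1}
\qquad\text{for}\quad 0\le y\le x\le\pi.
\label{green}
\end{equation}
Indeed, the continuous function $G(y)=\cos(\frac12\max(x,y))\sin(\frac12\min(x,y))$
vanishes at $0$ and $\pi$ and satisfies $G''=-\frac14G$ except at $y=x$, where $G'$ jumps
by $-\frac12$. Integrating by parts twice gives
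$(m^2-\frac14)\int_0^\pi G(y)\sin my\,\d y=\frac12\sin mx$, so \eqref{green} is the sine
series of~$G$.

Each term of \eqref{green} is symmetric in $x$ and $y$, so \eqref{xy} equals
$$
\frac2\pi\sum_{m=1}^\infty\frac1{4m^2-1}
\biggl(\int_\gamma^{\pi-\gamma}\frac{\sin mx\,\d x}{\sqrt{\cos2\gamma-\cos2x}}\biggr)^2.
$$
By the reflection $x\mapsto\pi-x$, the integral vanishes for even $m$. For $m=2n+1$ it is
twice the integral over $(\gamma,\pi/2)$, and so equals $\pi P_n(\cos2\gamma)/\sqrt2$ by
\eqref{mehler}. This proves \eqref{series} for $0<f<1$.

Both sides are continuous on $[0,1]$. On the right this follows from $|P_n|\le1$. On the
left, the integrand of \eqref{dint} is at most
$(\sin\alpha\cos\beta)^{-1}\le2(\sin2\alpha\sin2\beta)^{-1/2}$, which is integrable.
\end{proof}

\section{Final remarks}
\label{sec:FR}

Theorem~\ref{th1} persists along every analytic continuation of $I_2$ from $f=0$.
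For real $|f|>1$ the integral \eqref{dint} itself is not such a continuation. It obeys
$I_2(1/f)=fI_2(f)$, so $f\mapsto1/f$ changes the signs of $\theta$, $s$ and $(1-f)I_2(f)$,
while it fixes $R(f)$. By \eqref{L}, we have $LI_2(f)=-R(f)$ in that range.

The proof explains the shape of the inhomogeneous term $R=1-2/c^2$. The constant comes from
two vertices of the triangle of integration. The term with double poles at $f=\pm i$ is
obtained by differentiating the integral $s/c$ along its hypotenuse. These are the poles
of the weight~$4$ modular form attached to $I_2$ in \cite{BZ19}, whose conjectured
integrality property was proved by Y.~Li and M.~Neururer \cite{LN19}.

We have not found \eqref{series} in the literature. It was suggested by the physical meaning
of \eqref{inv}, which exchanges the contacts of a plate with its insulating arcs; see
\cite[Section~2]{AGZ20} and \cite{Au19}.

\begin{thebibliography}{9}

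\bibitem{Au16}
U.~Ausserlechner,
A method to compute the Hall-geometry factor at weak magnetic field in closed analytical form,
\emph{Electrical Engineering} \textbf{98} (2016), 189--206.

\bibitem{Au19}
U.~Ausserlechner,
Relations between Hall plates with complementary contact geometries,
\emph{J. Appl. Math. Phys.} \textbf{7} (2019).

\bibitem{AGZ20}
U.~Ausserlechner, M.\,L.~Glasser and Y.~Zhou,
Symmetries of certain double integrals related to Hall effect devices,
\emph{Ramanujan J.} \textbf{53} (2020); arXiv:1805.00629.

\bibitem{BZ19}
D.~Broadhurst and W.~Zudilin,
A magnetic double integral,
\emph{J. Aust. Math. Soc.} \textbf{107} (2019); arXiv:1708.02381.

\bibitem{GZ18}
M.\,L.~Glasser and Y.~Zhou,
A functional identity involving elliptic integrals,
\emph{Ramanujan J.} \textbf{47} (2018); arXiv:1701.06310.

\bibitem{LN19}
Y.~Li and M.~Neururer,
A magnetic modular form,
\emph{Int. J. Number Theory} \textbf{15} (2019); arXiv:1808.04157.

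\bibitem{Sa22}
K.~Sato,
Higher Chow cycles on a family of Kummer surfaces,
arXiv:2211.16109 (2022).

\bibitem{WW27}
E.\,T.~Whittaker and G.\,N.~Watson,
\emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
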